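\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand\on{\operatorname}
\newcommand\Emb{\on{Emb}}
\newcommand\Diff{\on{Diff}}
\newcommand\Ham{\on{Ham}}
\newcommand\Aut{\on{Aut}}
\newcommand\id{\on{id}}
\newcommand\pr{\on{pr}}
\newcommand\KKS{\on{KKS}}
\newcommand\ham{\mathfrak{ham}}
\newcommand\s{\mathfrak s}
\newcommand\R{\mathbb R}
\newcommand\N{\mathcal N}
\newcommand\E{\mathcal E}
\newcommand\T{\mathcal T}
\newcommand\I{\mathcal I}
\renewcommand\P{\mathcal P}
\renewcommand\O{\mathcal O}
\newcommand\ph{\varphi}
\newcommand\om{\omega}
\newcommand\ep{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Coadjoint orbits through arbitrary weighted nonlinear flags}
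\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Haller and Vizman have shown that weighted isotropic nonlinear flags parametrize smooth coadjoint orbits of the Hamiltonian group.
We remove the isotropy assumption.
The orbit through an arbitrary weighted flag is a symplectic Fr\'echet manifold, with local smooth sections for the action, if and only if an intrinsic symmetry group of the flag admits a slice.
This condition holds for a class of presymplectic flags, for an open and dense set of flags whose largest member is an orientable surface, and for all flags with finite dimensional symmetry.
It fails for some flags arbitrarily close to isotropic ones.
We also prove that the corresponding isotropy groups are splitting Lie subgroups, answering questions of Haller and Vizman.
\end{abstract}

\section{Introduction}

This article determines which weighted nonlinear flags in a symplectic manifold give rise to smooth coadjoint orbits of the Hamiltonian group.
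Two families of such orbits are known.
The first consists of weighted isotropic submanifolds \cite{W90,Lee,GBV19} and, more generally, of the weighted isotropic flags of Haller and Vizman \cite[Theorem~3.14]{HV23}.
The second consists of symplectic submanifolds and flags, weighted by their Liouville densities \cite{HV04,HV20}.
Other orbits are harder to describe, because Hamiltonian deformations of a submanifold have to preserve the restriction of the symplectic form; see the recent discussion in \cite[Section~3]{KMV}.

Let $(M,\om)$ be a symplectic manifold.
A weighted nonlinear flag $(\N,\nu)$ in $M$ consists of closed (compact, boundaryless) submanifolds $N_1\subseteq\cdots\subseteq N_r=N$ of strictly increasing dimensions, together with a nowhere vanishing density $\nu_i$ on each $N_i$.
It defines an element $J(\N,\nu)\in\ham_c(M)^*$ by
\[
\langle J(\N,\nu),X_f\rangle=\sum_{i=1}^r\int_{N_i}f\nu_i,
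\]
where $f$ has compact support and zero mean on every closed component of $M$.
Following \cite{HV25}, a coadjoint orbit is called \emph{good} if it has a Fr\'echet manifold structure for which the action is smooth and admits local smooth sections.
Such a structure is unique, and it makes the Kostant--Kirillov--Souriau form $\om_{\KKS}$ a smooth, weakly nondegenerate symplectic form \cite[Section~2.1]{HV25}.
We call a weighted flag good if the $\Ham_c(M)$ orbit of $J(\N,\nu)$ is good.

Let $\Gamma$ be the local group of diffeomorphisms of $N$ that preserve the weighted flag and have zero flux with respect to $\om|_N$.
Our main result says, with no assumption on the flag, that \emph{$(\N,\nu)$ is good if and only if there is a $\Gamma$ equivariant smooth retraction from a neighborhood of the identity in $\Diff(N)$ onto $\Gamma$} (Theorem~\ref{T:main}).
The condition involves only $\N$, $\nu$ and $\om|_N$, and it does not presuppose a manifold structure on $\Gamma$.

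We verify the condition for flags fibered over a symplectic manifold with constant fiber volumes, and we show that it persists when symplectic members with Liouville weights are added.
This covers both known families (Theorem~\ref{T:fibered} and Proposition~\ref{P:top}).
Good flags contain an open and dense set when $N$ is an orientable surface (Theorem~\ref{T:surface}), and they contain nonempty open sets in every odd dimension (Example~\ref{X:anosov}).
On the other hand, not every flag is good: in dimension at least two, each member of the two known families is a limit of flags that are not (Theorem~\ref{T:bad}).
We do not decide whether good flags are generic for $\dim N\geq3$, and we do not claim that every good orbit is an embedded submanifold of the space of weighted flags.

Charts on the orbits are obtained without an inverse function theorem, from a smooth version of the Eilenberg swindle, or Pe\l czy\'nski decomposition \cite{P60}.
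Splitting off infinite dimensional linear factors is also a classical tool for homeomorphism groups \cite{G72}.
The same method shows that the diffeomorphisms of $N$ preserving a weighted flag form a splitting Lie subgroup, as conjectured in \cite[Remark~2.14]{HV23}.
It also applies to the Hamiltonian diffeomorphisms preserving an isotropic or a symplectic submanifold, a case left open in \cite[Sections~1 and~2.5]{HV25}; see Theorem~\ref{T:iso}.

\section{Isodrasts of arbitrary embeddings}\label{S:iso}

Weinstein's isodrastic foliation \cite{W90} lives on the space of isotropic submanifolds.
In this section we construct its leaves through arbitrary embeddings.

Smoothness is understood as in \cite{KM}, and $i_{X_f}\om=df$.
We regard $\Ham_c(M)$ as a Lie group \cite[43.13 and 43.14]{KM}; its smooth curves are the compactly supported Hamiltonian isotopies.
An action \emph{admits local smooth sections} if near each point $y$ there is a smooth map $\kappa$ into the group with $\kappa(y)=\id$ and $\kappa(y')y=y'$.
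The Fr\'echet space of rapidly decreasing sequences is denoted by $\s$, and $\cong$ denotes an isomorphism of germs, as defined in the Appendix.

Let $N\subseteq M$ be a closed submanifold with inclusion $\iota$, and put $\sigma=\iota^*\om$.
We fix a tubular neighborhood $p\colon V\to N$, identified with the normal bundle, and a function $\chi\in C_c^\infty(V)$ equal to one near $N$.

\subsection{Action classes}

Let $\mathcal A=\Omega^1(N)/dC^\infty(N)$.
Hodge theory identifies $\mathcal A$ with the Fr\'echet space of coclosed 1-forms.
For $C^0$ close maps $\ph,\ph'\colon N\to M$ we put
\[
A(\ph,\ph')=\int_0^1[\ph_t^*i_{\dot\ph_t}\om]\,dt\in\mathcal A,
\]
where $\ph_t$ is a homotopy from $\ph$ to $\ph'$ that stays $C^0$ close to $\ph$.
A class in $\mathcal A$ is determined by its integrals over loops.
For $A(\ph,\ph')$ these are the symplectic areas of the cylinders swept out by the loops, so $A$ does not depend on the homotopy.
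For maps close to each other and $g\in\Diff(N)$ we have
\begin{equation}\label{E:A}
\begin{gathered}
A(\ph,\ph'')=A(\ph,\ph')+A(\ph',\ph''),\qquad A(\ph g,\ph'g)=g^*A(\ph,\ph'),\\
dA(\ph,\ph')=\ph'^*\om-\ph^*\om.
\end{gathered}
\end{equation}
The \emph{flux} of a diffeomorphism $g$ of $N$ near the identity is
\[
F(g)=\int_0^1[g_t^*i_{\dot g_t}\sigma]\,dt\in\mathcal A,
\]
where $g_t$ is a short homotopy in $N$ from $\id$ to $g$.
It depends on $\sigma$ only, and $F(g)=A(\ph,\ph g)$ whenever $\ph^*\om=\sigma$.
Hence
\begin{equation}\label{E:F}
F(gh)=F(h)+h^*F(g),\qquad dF(g)=g^*\sigma-\sigma.
\end{equation}

\begin{lemma}\label{L:section}
There is a smooth map $a\mapsto\iota_a$ from a neighborhood of zero in $\mathcal A$ to $\Emb(N,M)$ with $\iota_0=\iota$ and $A(\iota,\iota_a)=a$.
\end{lemma}

\begin{proof}
We use Moser's method \cite{M65}.
Let $\alpha$ be the coclosed representative of $a$, and put $\tilde\alpha=\chi p^*\alpha$.
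For small $a$ the forms $\om_t=\om+t\,d\tilde\alpha$, $0\leq t\leq1$, are symplectic.
The flow $\psi_t$ of the vector field $Y_t$ defined by $i_{Y_t}\om_t=-\tilde\alpha$ satisfies $\psi_t^*\om_t=\om$.
For $\ph_t=\psi_t^{-1}\iota$ we get $\ph_t^*i_{\dot\ph_t}\om=-\iota^*i_{Y_t}\om_t=\alpha$.
Take $\iota_a=\ph_1$.
\end{proof}

\subsection{Isodrasts as $\Ham_c(M)$ orbits}

\begin{proposition}\label{P:plaque}
Near $\iota$, the set $\P=\{\ph:A(\iota,\ph)=0\}$ is a splitting smooth submanifold of $\Emb(N,M)$, modelled on a complemented subspace of $\s$.
There is a smooth map $\kappa\colon\P\to\Ham_c(M)$, defined near $\iota$, with $\kappa(\iota)=\id$ and $\kappa(\ph)\iota=\ph$.
\end{proposition}

\begin{proof}
By \cite{W77} there is a symplectomorphism $\Phi$ from a neighborhood of the diagonal in $(M\times M,\pr_2^*\om-\pr_1^*\om)$ onto a neighborhood of the zero section in $(T^*M,d\theta)$, with $\Phi(x,x)=0_x$.
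Here $\theta$ is the tautological 1-form.
If $\beta$ is a $C^1$ small 1-form supported in $\on{supp}\chi$, then $\Phi^{-1}$ maps the graph of $\beta$ onto the graph of a diffeomorphism $\Psi_\beta$ of $M$.
The map $f\mapsto\Psi_{df}$ is smooth into $\Ham_c(M)$, being the restriction of the usual parametrization of this group.

Write $\hat b$ for the fiberwise linear function on $V$ given by a section $b\in C^\infty(N,V^*)$.
We claim that
\begin{equation}\label{E:chart}
\Omega^1(N)\times C^\infty(N,V^*)\to\Emb(N,M),\qquad(\alpha,b)\mapsto\Psi_{\chi(p^*\alpha+d\hat b)}\circ\iota,
\end{equation}
is a local diffeomorphism at zero.
Given $\ph$ near $\iota$, the map $\eta=\Phi\circ(\iota,\ph)\colon N\to T^*M$ covers a map $m\colon N\to M$ near $\iota$, and $k=p\circ m$ is a diffeomorphism of $N$.
A small pair $(\alpha,b)$ is mapped to $\ph$ if and only if $(p^*\alpha+d\hat b)\circ m=\eta$.
Now $m^*TM$ is the direct sum of the vertical bundle $k^*V$ and the image of $Tm$.
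On these two summands the equation reads
\[
b\circ k=\eta|_{k^*V},\qquad k^*\alpha=\eta^*\theta-d(\hat b\circ m).
\]
These equations determine first $b$ and then $\alpha$, smoothly in $\ph$, which proves the claim.

Differentiating along a path of embeddings gives $A(\iota,\ph)=[\eta^*\theta]=k^*[\alpha]$.
So $\P$ corresponds to the complemented subspace $dC^\infty(N)\times C^\infty(N,V^*)$.
For exact $\alpha$ let $h$ be its primitive with zero mean on each component, and put $f=\chi(p^*h+\hat b)$.
Then $\kappa(\ph)=\Psi_{df}$ has the required properties.
\end{proof}

Let $\E$ be the $\Ham_c(M)$ orbit of $\iota$ in $\Emb(N,M)$.
Applying the proposition at each point of $\E$ yields submanifolds contained in $\E$, which are compatible by \eqref{E:A}.
They turn $\E$ into a Fr\'echet manifold, whose topology may be finer than the induced one.
A smooth curve $\ph_t$ of embeddings starting in $\E$ is a smooth curve in $\E$ if and only if all the forms $\ph_t^*i_{\dot\ph_t}\om$ are exact.
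Hence the $\Ham_c(M)$ action on $\E$ is smooth and admits local smooth sections.
We call $\E$ the \emph{isodrast} through $\iota$.

\section{Weighted nonlinear flags as coadjoint orbits}

From now on $N=N_r$ is the largest member of a weighted flag $(\N,\nu)$, and $N_0=\emptyset$.
We describe the coadjoint orbit $\O$ of $J(\N,\nu)$ as a quotient of the isodrast $\E$, and decide when this quotient is smooth.

\subsection{Symmetries and slices}

The distribution $\xi=\sum_i\nu_i\in C^\infty(N)^*$ has support $N$.
It determines the weighted flag \cite[Lemma~2.5]{HV23}, so a diffeomorphism of $N$ preserves $\xi$ if and only if it preserves all $N_i$ and $\nu_i$.
Put
\[
q\colon\E\to C^\infty(M)^*,\qquad q(\ph)=\ph_*\xi.
\]
The total mass of $q(\ph)$ on each component of $M$ is independent of $\ph$.
Thus restriction to $\ham_c(M)$ is injective on $q(\E)$, and we identify $q(\E)$ with $\O$.

Comparing supports, we see that $q(\ph)=q(\ph')$ if and only if $\ph'=\ph g$ with $g_*\xi=\xi$.
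In that case right composition with $g$ preserves the orbit $\E$, and it is a diffeomorphism of $\E$ by \eqref{E:A}.
We consider
\[
\Aut=\{g\in\Diff(N):g_*\xi=\xi,\ g^*\sigma=\sigma\},\qquad
\Gamma=\{g:g_*\xi=\xi,\ F(g)=0\},
\]
where $\Gamma$ is defined near the identity only.
By \eqref{E:F}, it is a local subgroup of $\Aut$.

\begin{lemma}\label{L:fiber}
Let $\ph\in\P$ be close to $\iota$.
The points of $\P$ close to $\iota$ that have the same image as $\ph$ under $q$ are the embeddings $\ph h$ with $h\in\Gamma$ close to the identity.
\end{lemma}

\begin{proof}
If $\ph$ and $\ph h$ are close to $\iota$, then $h=(p\ph)^{-1}(p\ph h)$ is close to the identity.
By \eqref{E:A} we have $\ph^*\om=\sigma$, and hence $A(\iota,\ph h)=A(\ph,\ph h)=F(h)$.
\end{proof}

\begin{definition}
A local subgroup $H$ of $\Diff(N)$ \emph{admits a slice} if there is a smooth map $\Theta$ from a neighborhood of the identity in $\Diff(N)$ to $\Diff(N)$, with values in $H$, such that $\Theta(\id)=\id$ and
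\[
\Theta(gh)=\Theta(g)h
\]
for all $g\in\Diff(N)$ and $h\in H$ sufficiently close to the identity.
\end{definition}

The slice itself is $\Theta^{-1}(\id)$; it is not required to be a manifold.

\subsection{The main theorem}

\begin{theorem}\label{T:main}
For every weighted nonlinear flag in a symplectic manifold the following are equivalent:
\begin{enumerate}[(i)]
\item The coadjoint orbit $\O$ is good.
\item The local group $\Gamma$ admits a slice.
\end{enumerate}
In this case $\O$ is finite dimensional or modelled on $\s$, the map $q\colon\E\to\O$ is smooth and has local smooth right inverses, and the symplectic form is characterized by
\begin{equation}\label{E:KKS}
(q^*\om_{\KKS})_\ph(u,v)=\sum_{i=1}^r\int_{N_i}\om(u,v)\,\nu_i,\qquad u,v\in T_\ph\E.
\end{equation}
\end{theorem}

The proof relies on the following lemma, which is proved afterwards.

\begin{lemma}\label{L:shear}
Let $L\subseteq N$ be a closed submanifold with $0<\dim L<\dim M$, and let $E=C^\infty([-\ep,\ep])$ with $\ep>0$ small.
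There are smooth maps $E\to\Ham_c(M)$, $a\mapsto\psi_a$, and $\ell\colon\Emb(N,M)\to E$, the latter defined near $\iota$, such that $\psi_0=\id$, $\ell(\iota)=0$, the value $\ell(\ph)$ depends only on $\ph(L)$, and
\[
\ell(\psi_a\ph)=\ell(\ph)+a
\]
for $\ph$ near $\iota$ and $a$ near zero.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Assume (i).
Proposition~\ref{P:plaque} gives $q(\ph)=\kappa(\ph)q(\iota)$ near $\iota$, so $q$ is smooth there.
If $\kappa'$ is a local smooth section for the action on $\O$ at $q(\iota)$, then $e(y)=\kappa'(y)\iota$ is a local smooth right inverse of $q$ with values in $\P$.
By equivariance, both statements hold near every point.
Evaluating on $u=X_f\circ\ph$ and $v=X_{f'}\circ\ph$, formula \eqref{E:KKS} becomes the definition of $\om_{\KKS}$, with the sign convention of \cite{HV23}.

For $\ph\in\P$ near $\iota$ put
\[
\vartheta(\ph)=\bigl(p\circ e(q(\ph))\bigr)^{-1}\circ p\circ\ph.
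\]
By Lemma~\ref{L:fiber}, this is the element of $\Gamma$ with $\ph=e(q(\ph))\vartheta(\ph)$.
In particular $\vartheta(\ph h)=\vartheta(\ph)h$ for $h\in\Gamma$.
For $g\in\Diff(N)$ near the identity we use Lemma~\ref{L:section} to define
\begin{equation}\label{E:Lambda}
\Lambda(g)=\iota_{F(g^{-1})}\circ g.
\end{equation}
By \eqref{E:A} and \eqref{E:F} we have $A(\iota,\Lambda(g))=F(g)+g^*F(g^{-1})=0$, so $\Lambda(g)\in\P$.
If $F(h)=0$, then $F(h^{-1}g^{-1})=F(g^{-1})$, whence $\Lambda(gh)=\Lambda(g)h$.
Thus $\Theta=\vartheta\circ\Lambda$ proves (ii).

Now assume (ii).
We first choose a $\Gamma$ invariant submanifold $L$ as in Lemma~\ref{L:shear}.
If $0<\dim N<\dim M$, take $L=N$.
If $\dim N=\dim M$, write $\nu_r$ as a function times the Liouville density.
Take for $L$ a nonempty regular level set of this function if it is not locally constant, and take $L=N_{r-1}$ if it is locally constant and $\dim N_{r-1}>0$.
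In all remaining cases $\O$ is a point or an orbit of weighted finite subsets of $M$, which is finite dimensional and good.
So we may assume that $L$ has been chosen.

For $\ph$ near $\iota$ put $R(\ph)=\ph\circ\Theta(p\ph)^{-1}$, and let
\[
\T=\{\ph\in\P:\Theta(p\ph)=\id\}.
\]
Then $R$ retracts $\P$ onto $\T$, and $R(\ph h)=R(\ph)$ for $h\in\Gamma$.
The map $(\ph,h)\mapsto\ph h$ has the smooth inverse $\ph\mapsto(R(\ph),\Theta(p\ph))$, so that
\[
\T\times\Gamma\cong\P.
\]
By Proposition~\ref{P:plaque} and Lemma~\ref{L:swindle}, this implies $\T\times\s\cong\s$.

Next let $\T'=\T\cap\ell^{-1}(0)$.
Since $\Gamma$ preserves $L$, we have $\ell\circ R=\ell$.
Hence the maps
\[
(\ph,a)\mapsto R(\psi_a\ph),\qquad\ph\mapsto\bigl(R(\psi_{\ell(\ph)}^{-1}\ph),\ell(\ph)\bigr)
\]
are mutually inverse isomorphisms between the germs $\T'\times E$ and $\T$.
As $E\cong\s\cong\s\times\s$, we conclude that
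\[
\T\cong\T'\times\s\cong\T'\times\s\times\s\cong\T\times\s\cong\s.
\]
Thus a neighborhood $\T_0$ of $\iota$ in $\T$ is diffeomorphic to an open subset of $\s$.
By Lemma~\ref{L:fiber} we may assume that $q$ is injective on $\T_0$.

Give $\O$ the quotient topology.
It is Hausdorff, being finer than the weak topology of $C^\infty(M)^*$.
The map $q$ is open, because the saturation of an open set is a union of right translates of this set.
Since $q\circ R=q$ on $\P$ near $\iota$, the restriction $q|_{\T_0}$ is a homeomorphism onto an open subset of $\O$.
We use its translates under $\Ham_c(M)$ as parametrizations.
If $q(\ph)\in q(\T_0)$, choose $g$ with $g_*\xi=\xi$ and $\ph g\in\T_0$.
Near $\ph$, the map $(q|_{\T_0})^{-1}\circ q$ is then given by $\ph'\mapsto R(\ph'g)$, which is smooth.
Therefore the transition maps are smooth, and $q$ is a smooth map with local smooth right inverses.
Consequently, the action on $\O$ inherits smoothness and local smooth sections from the action on $\E$.
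This proves (i), and it identifies the model space.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:shear}]
Fix $x\in L$.
Both $T_xL$ and its symplectic orthogonal are proper subspaces of $T_xM$.
Hence there are $v\in T_xL$ and $w\notin T_xL$ with $\om(v,w)=1$.
Choose Darboux coordinates centered at $x$ with $\om=dx_1\wedge dx_2+\cdots$, $v=\partial_1$ and $w=\partial_2$.
Choose also a complement $W$ of $T_xL$ with $w\in W\subseteq\ker dx_1$.
For $|t|\leq\ep$ and $\ph$ near $\iota$, the affine subspace $tv+W$ meets $\ph(L)$ transversally in a unique point $c_\ph(t)$ near $x$.
Put $\ell(\ph)=x_2\circ c_\ph-x_2\circ c_\iota$.

Extend $a\in E$ to $\R$ by a continuous linear extension operator \cite{S64}.
Let $\psi_a$ be the time one flow of the Hamiltonian $-\int_0^{x_1}a$, multiplied by a fixed bump function which equals one near $c_\iota([-\ep,\ep])$.
Near this arc, and for small $a$, the map $\psi_a$ is the shear $x_2\mapsto x_2+a(x_1)$.
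The shear preserves each $tv+W$, so $c_{\psi_a\ph}=\psi_a\circ c_\ph$, and the formula follows.
\end{proof}

\begin{remark}
For $\dim N<\dim M$ the proof uses only that $\xi$ has support $N$.
So the theorem holds for every distribution on $N$ with full support, the right hand side of \eqref{E:KKS} being replaced by $\langle\xi,\om(u,v)\rangle$.
\end{remark}

\subsection{Isotropy groups}

Let $\Diff(N;\N)$ be the Lie group of diffeomorphisms of $N$ preserving all $N_i$.
We need the relative Moser theorem of Haller and Vizman.

\begin{proposition}[{\cite[Proposition~2.10]{HV23}}]\label{P:moser}
The orbit of $\nu$ under $\Diff(N;\N)$ is a splitting submanifold of finite codimension in the space of weights, and the action on it admits local smooth sections.
Near $\nu$, it consists of the weights $\nu'$ such that, for all $i$, the densities $\nu_i'$ and $\nu_i$ have the same integral over each component of $N_i\setminus N_{i-1}$.
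\end{proposition}

\begin{theorem}\label{T:iso}
The following subgroups are splitting Lie subgroups, and in each case the orbit map is a smooth principal bundle.
\begin{enumerate}[(a)]
\item The isotropy group of $\nu$ in $\Diff(N;\N)$.
Its Lie algebra consists of the vector fields tangent to all $N_i$ that preserve all $\nu_i$.
\item For $\dim N<\dim M$, the isotropy groups in $\Ham_c(M)$ of the embedding $\iota$, of the weighted flag $(\N,\nu)$ if it is good, and of the submanifold $N$ if it is isotropic or symplectic.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $H\subseteq G$ be one of these pairs of groups.
The orbit is a manifold modelled on a complemented subspace of $\s$, and the action on it admits local smooth sections.
This follows from Proposition~\ref{P:moser}, Proposition~\ref{P:plaque}, Theorem~\ref{T:main}, and \cite[Section~2.5]{HV25}, respectively.
By Lemma~\ref{L:stab} it suffices to show that $H\cong\R^j$ or $H\cong H'\times\s$.

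In (a) with $\dim N\leq1$, the elements of $H$ near the identity are the rotations, with respect to $\nu_r$, of those circles in $N$ that miss $N_{r-1}$.
So $H\cong\R^j$.

Otherwise choose coordinates $x_1,x_2,\dots$ on an open set in $N\setminus N_{r-1}$ with $\nu_r=\pm|dx|$ in case (a), and Darboux coordinates on an open set in $M\setminus N$ in case (b).
Let $f_a$ be $\int_0^{x_1}a$ times a bump function, as in the proof of Lemma~\ref{L:shear}.
Let $\psi_a$ be the time one flow of the divergence free vector field $\partial_1f_a\,\partial_2-\partial_2f_a\,\partial_1$ in case (a), and of $-X_{f_a}$ in case (b).
Then $\psi_a\in H$, and for small $a$ it is the shear $x_2\mapsto x_2+a(x_1)$ near a segment of the $x_1$-axis.
For $g\in G$ near the identity, the image of a slightly longer segment is a graph over $x_1\in[-\ep,\ep]$.
Let $\ell(g)\in E$ be its $x_2$-coordinate.
Then $\ell(\psi_ag)=\ell(g)+a$, so $(g,a)\mapsto\psi_ag$ gives $(H\cap\ell^{-1}(0))\times E\cong H$.

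Finally, velocities of curves in the group in (a) lie in the stated Lie algebra, and the flows of its elements lie in the group.
\end{proof}

For $r=1$, part (a) recovers the Lie group structure on the volume preserving diffeomorphisms, which Hamilton obtained from the Nash--Moser theorem \cite[Theorem~III.2.5.3]{Ham}.

\section{Classes of good and bad flags}

In this section we apply the criterion of Theorem~\ref{T:main}.
Slices can be constructed in stages.
If $G$ admits a slice and $H\subseteq G$, it suffices to find an $H$ equivariant retraction $G\to H$, defined near the identity, that depends smoothly on parameters: one composes the two retractions.
In particular, if $H$ is the isotropy group of a point $y$ for an action of $G$ with a local smooth section $\kappa$, one may use $g\mapsto\kappa(gy)^{-1}g$.

\begin{lemma}\label{L:aut}
If $\Aut$ admits a slice, then the weighted flag is good.
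\end{lemma}

\begin{proof}
By \eqref{E:F}, the flux restricts to a local homomorphism $\Aut\to H^1(N;\R)$ with kernel $\Gamma$.
Let $\mathfrak a$ be the space of vector fields whose flows lie in $\Aut$, and put $W=\{[i_Z\sigma]:Z\in\mathfrak a\}\subseteq H^1(N;\R)$.
Every $g\in\Aut$ near the identity is joined to it by a short smooth path in $\Aut$, obtained by applying the retraction to a path in $\Diff(N)$.
Hence $F(g)\in W$.
Choose a linear map $w\mapsto Z_w\in\mathfrak a$ with $[i_{Z_w}\sigma]=w$.
Then $g\mapsto\exp(-Z_{F(g)})g$ is a $\Gamma$ equivariant retraction of $\Aut$ onto $\Gamma$.
\end{proof}

\subsection{Fibered flags}

We call $\N$ \emph{fibered} if $\sigma=\pi^*\om_B$ for a surjective submersion $\pi\colon N\to B$ with connected fibers onto a closed symplectic manifold $(B,\om_B)$, and $\pi$ restricts to a submersion on every $N_i$.
A partition of unity provides an Ehresmann connection tangent to all $N_i$.
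Hence the fibers $N_{i,b}=N_i\cap\pi^{-1}(b)$ form a locally trivial family of flags.
Dividing $\nu_i$ by the Liouville density of $B$ gives weights $\nu_b=(\nu_{i,b})$ on these flags.
We call $\nu$ \emph{balanced} if the integrals of $\nu_{i,b}$ over the components of $N_{i,b}\setminus N_{i-1,b}$ are locally constant in $b$.

\begin{theorem}\label{T:fibered}
Every fibered flag with balanced weights is good.
\end{theorem}

\begin{proof}
We construct a slice for $\Aut$.
The group $\Diff(N;\N)$ admits a slice, since the action of $\Diff(N)$ on flags in $N$ admits local smooth sections \cite[Proposition~2.9(a)]{HV20}.
So let $g\in\Diff(N;\N)$ be close to the identity.
Each $h\in\Aut$ preserves $\ker\sigma=\ker T\pi$, so it covers a symplectomorphism $\bar h$ of $B$, and $h_*\nu_b=\nu_{\bar h(b)}$.

First we make $g$ cover a symplectomorphism.
Embed $B$ in a Euclidean space, with tubular retraction $\varrho$.
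Let $m_b$ be $\nu_{r,b}$ normalized to total mass one, and put
\[
\bar g(b)=\varrho\Bigl(\int_{\pi^{-1}(b)}(\pi\circ g)\,m_b\Bigr).
\]
This is a diffeomorphism of $B$ near the identity, and $\overline{gh}=\bar g\bar h$ for $h\in\Aut$.
Moser's method gives diffeomorphisms $c(\om')$ of $B$ with $c(\om')_*\om_B=\om'$ and $c(\om_B)=\id$, depending smoothly on the symplectic forms $\om'$ near $\om_B$ in its cohomology class.
Then $k=c(\bar g_*\om_B)^{-1}\bar g$ is a symplectomorphism.
Let $g'(x)$ be the parallel transport of $g(x)$ along the short geodesic in $B$ from $\pi(g(x))$ to $k(\pi(x))$.
Then $g'\in\Diff(N;\N)$ covers $k$.
Moreover, $\id'=\id$ and $(gh)'=g'h$ for $h\in\Aut$.

It remains to correct the weights $\nu'=g'_*\nu$.
As $k$ preserves the Liouville density and $\nu$ is balanced, $\nu_b'$ and $\nu_b$ have the same integrals over the components of all $N_{i,b}\setminus N_{i-1,b}$.
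Cover $B$ by finitely many open sets $U_1,\dots,U_n$ over which the family of flags is trivialized.
Take them so small that the weights $\nu_b$, $b\in\overline{U_j}$, lie in the domain of one local section $\kappa_j$ from Proposition~\ref{P:moser}.
With a subordinate partition of unity $\chi_j$ put
\[
\nu^j=\nu+(\chi_1+\dots+\chi_j)(\nu'-\nu),\qquad0\leq j\leq n.
\]
Let $c_j$ act on the fiber over $b\in U_j$ by $\kappa_j(\nu^j_b)\kappa_j(\nu^{j-1}_b)^{-1}$.
This is the identity where $\chi_j=0$, so $c_j$ extends to a diffeomorphism of $N$ covering $\id_B$.
The product $c=c_n\cdots c_1$ depends only on $\nu'$, satisfies $c_*\nu=\nu'$, and is the identity if $\nu'=\nu$.
Hence $g\mapsto c^{-1}g'$ is an equivariant retraction onto $\Aut$.
\end{proof}

\begin{example}
If $B$ is finite, the fibered flags are the isotropic ones, and all weights are balanced.
By uniqueness of the smooth structure, we recover the orbits of \cite[Theorem~3.14]{HV23}.
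For $r=1$ and $\pi=\id$ we obtain symplectic submanifolds with Liouville weights.
The intermediate cases include the spheres $S^{2m+1}\subseteq\mathbb C^n$, $1\leq m<n$, with any density whose push forward to $\mathbb{CP}^m$ is the Liouville density.
They also include compact levels of moment maps on which a torus acts freely, with any density whose push forward to the reduced space is the Liouville density.
\end{example}

\begin{proposition}\label{P:top}
Suppose $r\geq2$, $N_r$ is symplectic, and $\nu_r$ is a locally constant multiple of its Liouville density.
If the weighted flag obtained by omitting $N_r$ is good, then so is $(\N,\nu)$.
\end{proposition}

\begin{proof}
Apply Section~\ref{S:iso} with $M$ replaced by $N$.
Then $\P=\{g:F(g)=0\}$ is a neighborhood of the identity in $\Ham(N)$, and it admits the slice \eqref{E:Lambda}.
The local group $\Gamma$ is the isotropy group in $\P$ of the shorter flag.
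The criterion in Theorem~\ref{T:main} is intrinsic, so the shorter flag is also good in $N$.
Its orbit under $\Ham(N)$ therefore has local smooth sections, and these provide a slice for $\Gamma$.
\end{proof}

Iterating, we obtain the symplectic flags of \cite{HV20}, and more generally every good flag followed by symplectic members with Liouville weights.

\subsection{Flags in surfaces}

Flags with $\dim N\leq1$ are isotropic, hence good.
Suppose now that $N$ is an oriented surface.
We regard $\nu_r$ as an area form, write $\sigma=\rho\,\nu_r$, and put $Z=N_{r-1}$.
If $Z$ is finite, all of its points count as nondegenerate critical points of $\rho|_Z$.

\begin{theorem}\label{T:surface}
Suppose that, on each component of $N$, the functions $\rho$ and $\rho|_Z$ are Morse and have no critical value in common.
Then $(\N,\nu)$ is good.
These conditions hold on an open and dense subset of the space of weighted flags whose largest member is an orientable surface.
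\end{theorem}

The description of the symmetries of $(\rho,\nu_r)$ as shifts along a flow, which appears in the proof, is due to Maksymenko \cite{Mak}.
The additional point here is the equivariant retraction.

\begin{proof}
We may assume $N$ connected.
Let $\phi_t$ be the Hamiltonian flow of $\rho$ with respect to $\nu_r$.
The periods of its nonconstant closed orbits are bounded below by a positive number.
Let $G$ be the group of diffeomorphisms preserving $\rho$ and $\nu_r$; its elements commute with $\phi_t$.
Let $\I$ be the Fr\'echet space of smooth functions that are constant on the components of the level sets of $\rho$.
For $T\in\I$ put $\phi_T(x)=\phi_{T(x)}(x)$.
This defines a homomorphism $\I\to G$.
We will construct a smooth map $\tau\colon\Diff(N)\to\I$, defined near the identity, with $\tau(\id)=0$ and
\begin{equation}\label{E:tau}
\tau(g\phi_T)=\tau(g)+T,\qquad h=\phi_{\tau(h)}
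\end{equation}
for small $T\in\I$ and for $h\in G$ near the identity.

Let $K$ be a component of a level set, say $\rho|_K=0$.
Let $W$ be the component of $\rho^{-1}[-\ep,\ep]$ containing $K$, for small $\ep$, and define $\I(W)$ like $\I$.
The interiors of finitely many such $W$ cover $N$, and there is a subordinate partition of unity $\chi_W\in\I$.
It suffices to find maps $\tau_W$ with values in $\I(W)$ that satisfy \eqref{E:tau} on $W$.
Indeed, for $h\in G$ the small functions $\tau_W(h)$ agree on overlaps by the bound on the periods, so $\tau=\sum\chi_W\tau_W$ satisfies \eqref{E:tau}.

\emph{Suppose $K$ is an extremum.}
By the isochore Morse lemma \cite{CV79}, there is a complex coordinate near $K$ in which $\phi_t(z)=e^{it\varpi(z)}z$, with $\varpi$ smooth, radial and nowhere zero.
Put
\[
w_g(z)=\frac1{2\pi z}\int_0^{2\pi}e^{-i\vartheta}g(e^{i\vartheta}z)\,d\vartheta.
\]
By Stokes' theorem this is the mean of $\partial g/\partial z$ over the disc of radius $|z|$.
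So $w_g$ is smooth, radial and close to one.
We have $w_{g\phi_T}=w_ge^{iT\varpi}$.
An element $h\in G$ near the identity rotates each circle, so $h(z)=w_h(z)z$.
Thus $\tau_W(g)=\arg(w_g)/\varpi$ works.

\emph{Suppose $K$ is not an extremum.}
Call the nonconstant orbits in $K$ edges.
The components of $W\setminus K$ are annuli, and each edge borders one annulus with $\rho>0$ and one with $\rho<0$.
The resulting graph, with the annuli as vertices, is connected.
On an annulus $a$, a function $T\in\I(W)$ has the form $T_a\circ\rho$, with $T_a$ smooth on a closed half of $[-\ep,\ep]$.
This identifies $\I(W)$ with the space of families $(T_a)$ having a common Taylor series at zero.
Indeed, the condition is necessary since the graph is connected.
It is sufficient since, after subtracting a function of $\rho$ with this Taylor series, the remainder is flat along $K$.
The identification is topological by the open mapping theorem.

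Choose an arc $\gamma_e$ across each edge $e$, defined slightly beyond $[-\ep,\ep]$, with $\rho(\gamma_e(c))=c$.
Let $\tau_e(g)(c)$, $|c|\leq\ep$, be the small time $t$ for which $g(\phi_{-t}(\gamma_e(c)))$ lies on this arc.
Then $\tau_e(g\phi_T)=\tau_e(g)+T\circ\gamma_e$.

The map $T\mapsto(T\circ\gamma_e)_e$ has a continuous linear left inverse.
To define it on a family $(t_e)$, choose a rooted spanning tree of the graph.
At the root $a$, let $T_a$ be the restriction of $t_e$ for some edge $e$ bordering $a$.
If $T_a$ is defined and an edge $e$ of the tree leads from $a$ to a new annulus $a'$, let $T_{a'}$ be the restriction of $t_e+S(T_a-t_e)$ to the other half interval.
Here $S$ is Seeley's extension operator \cite{S64} for the half interval belonging to $a$.
All $T_a$ then have the same Taylor series.

Let $\tau_W(g)$ be the image of $(\tau_e(g))_e$ under this left inverse.
The first identity in \eqref{E:tau} follows.
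If $h\in G$, then $h=\phi_{\tau_e(h)\circ\rho}$ on $\gamma_e$, and hence on both annuli bordering $e$.
By the bound on the periods, these functions agree on common annuli.
So they come from one element of $\I(W)$, which gives the second identity.

\emph{The lower members of the flag.}
An element $h=\phi_T\in G$ near the identity that preserves $Z$ fixes $Z$ pointwise, because it preserves the Morse function $\rho|_Z$.
Since $Z$ contains no critical point of $\rho$, this means $T|_Z=0$.
Thus, near the identity, $\Aut=\{\phi_T:T\in\I_Z\}$, where $\I_Z=\{T\in\I:T|_Z=0\}$.
If $\Pi$ is a continuous linear projection of $\I$ onto $\I_Z$, then $\Theta(g)=\phi_{\Pi\tau(g)}$ is a slice for $\Aut$.

Using the $\chi_W$, it suffices to construct $\Pi$ on each $W$.
Near an extremum, $Z\cap W$ is empty.
Near a regular level, $\I(W)=C^\infty([-\ep,\ep])$, and $\rho(Z\cap W)$ is empty, the origin, a half interval or the whole interval.
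In each case we subtract a linear extension of the restriction to this set.
Near a singular level, $Z\cap W$ is empty or consists of arcs crossing edges.
In the latter case $Z$ meets annuli $a_+$ and $a_-$ on both sides of $K$.
We replace $T_a$ by zero if $Z$ meets $a$, and otherwise by $T_a-T_{a_\pm}$, where $a_\pm$ lies on the same side as $a$.
All these functions are flat at zero, so this defines the required projection.

\emph{Genericity.}
The conditions are open.
By transversality they hold for functions $\rho'$ arbitrarily close to $\rho$.
Adding a small constant on each component, we may assume $(\rho'-\rho)\nu_r=d\alpha$ with $\alpha$ small.
The embedding $\iota_{[\alpha]}$ of Lemma~\ref{L:section} pulls $\om$ back to $\rho'\nu_r$.
It maps $(\N,\nu)$ to a nearby flag satisfying the conditions.
\end{proof}

\subsection{Flags with finite dimensional symmetry}

\begin{proposition}\label{P:finite}
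If $\Aut$ is locally compact in the $C^\infty$ topology, then $(\N,\nu)$ is good.
\end{proposition}

\begin{proof}
A locally compact group of diffeomorphisms is a Lie group acting smoothly \cite[Chapter~V]{MZ}.
Choose $x\in N^j$, for some $j$, such that the orbit map $\Aut\to N^j$, $h\mapsto hx$, is an immersion.
Let $Y$ be a small submanifold through $x$ complementary to the orbit.
By the inverse function theorem, for $g\in\Diff(N)$ near the identity there is a unique $\Theta(g)\in\Aut$ near the identity with $\Theta(g)g^{-1}x\in Y$, and it depends smoothly on $g$.
Uniqueness gives $\Theta(gh)=\Theta(g)h$.
\end{proof}

\begin{example}\label{X:anosov}
Let $N$ be connected and oriented, of dimension $2m+1\geq3$, and define a vector field $X$ by $i_X\nu_r=\sigma^m$.
Suppose its flow $\phi_t$ is Anosov.
An element $h\in\Aut$ near the identity commutes with $\phi_t$.
By expansiveness, $h(x)=\phi_{T(x)}(x)$ for a small, continuous, invariant function $T$.
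Volume preserving Anosov flows are transitive, so $T$ is constant; see \cite{FH} for both facts.
Hence $\Aut$ is locally compact, and the flag is good.
The Anosov condition is open.
It holds for the unit cosphere bundle in the cotangent bundle of a closed, connected, negatively curved manifold, with an arbitrary weight.
\end{example}

\subsection{Orbits that are not good}

\begin{theorem}\label{T:bad}
Let $\dim N\geq2$.
Suppose that $N$ is isotropic, or that $N$ is symplectic and $\nu_r$ is a locally constant multiple of its Liouville density.
Then every neighborhood of $(\N,\nu)$ contains a weighted flag that is not good.
In the symplectic case it suffices to change $\nu_r$.
\end{theorem}

\begin{proof}
Choose coordinates on an open set in $N\setminus N_{r-1}$ in which $\nu_r$ is a constant density, and which are Darboux coordinates in the symplectic case.
In this chart take disjoint closed balls $D_n$ converging to a point.
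Let $g_n^t$ be the flow that rotates the sphere of radius $u$ about the center of $D_n$ by the angle $t\chi_n(u)$.
Here the cutoff function $\chi_n$ equals one on the inner half of $D_n$ and vanishes near and outside its boundary.
In the isotropic case we rotate the first two coordinates.
In the symplectic case we use multiplication by unit complex numbers, so that the flow is Hamiltonian.
In both cases $g_n^t$ preserves $\xi$.

Choose integers $m_n\geq2$ so large that $g_n^t\to\id$ in $\Diff(N)$, uniformly for $0\leq t\leq2\pi/m_n$, and put $g_n=g_n^{2\pi/m_n}$.
In the inner half of $D_n$ choose an open ball $U_n$ whose $m_n$ images under the powers of $g_n$ have disjoint closures.

In the isotropic case choose a 1-form supported in $U_n$ that is not closed, and let $\alpha_n$ be the sum of its $m_n$ images.
If the constants $\ep_n>0$ are small enough, $\alpha=\sum\ep_n\alpha_n$ is smooth and as small as we like.
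Replace the flag by its image under $\iota_{[\alpha]}$.
Pulled back to $N$, the new flag has the same $\xi$, while $\sigma=d\alpha$.
Then $F(g_n)=[g_n^*\alpha-\alpha]=0$, so $g_n\in\Gamma$ for large $n$.
Put $U=\{d\alpha\neq0\}$.

In the symplectic case construct a small function $f$ in the same way from nonzero bump functions, and replace $\nu_r$ by $(1+f)\nu_r$.
Again $g_n\in\Gamma$ for large $n$.
Put $U=\{f\neq0\}$.

In both cases $\Gamma$ preserves the open set $U$.
Suppose $\Gamma$ admits a slice $\Theta$.
For large $n$, the curve $t\mapsto\Theta(g_n^t)$, $0\leq t\leq2\pi/m_n$, joins the identity to $g_n$ within $\Gamma$.
So $g_n$ preserves every connected component of $U$.
But some component is contained in $U_n$, and $g_n(U_n)\cap U_n=\emptyset$.
Hence there is no slice, and the orbit is not good by Theorem~\ref{T:main}.
\end{proof}

\appendix

\section{Cancellation of infinite dimensional factors}

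A \emph{germ} is a subset of a convenient manifold together with a base point in it.
A morphism of germs is a map preserving base points, defined near the base point, that is the restriction of a smooth map between open subsets of the ambient manifolds.
We write $X\cong Y$ for isomorphic germs.
Vector spaces are based at zero, and groups at the identity.

There are linear isomorphisms $\s\times\s\cong\s\cong C^\infty([-\ep,\ep])$, see \cite[\S29]{MV}.
The space of smooth sections of a vector bundle over a closed manifold is finite dimensional or isomorphic to $\s$, by expansion in eigensections of a Laplacian and Weyl's law.

\begin{lemma}\label{L:swindle}
Let $X$ and $Y$ be germs in Fr\'echet manifolds such that $X\times Y$ is isomorphic to a complemented subspace of $\s$.
Then $X\times\s\cong\s$.
\end{lemma}

\begin{proof}
Multiplying $Y$ by a complement, we may assume $X\times Y\cong\s$.
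Using charts, we may also assume that all germs lie in Fr\'echet spaces and are based at zero.
For a Fr\'echet space $E$, let $\s(E)$ be the Fr\'echet space of sequences $(x_n)$ in $E$ such that $(n^kx_n)$ is bounded for every $k$.
For $0\in X\subseteq E$, let $\s(X)\subseteq\s(E)$ consist of the sequences with all terms in $X$.
If $U$ is an open convex neighborhood of zero, then $\s(U)$ is open.

We claim that a smooth map $f\colon U\to E'$ with $f(0)=0$ induces, term by term, a smooth map $\s(U)\to\s(E')$.
Let $(c_n)$ be a smooth curve in $\s(U)$, and let $I$ be a compact interval.
The points $\lambda c_n(t)$, with $0\leq\lambda\leq1$, $t\in I$ and $n\in\mathbb N$, form a compact subset $C$ of $U$.
Each derivative $d^jf\colon U\times E^j\to E'$ is continuous, so the multilinear maps $d^jf(x)$, $x\in C$, are equicontinuous.
By the mean value theorem and the chain rule, $f\circ c_n$ and each of its derivatives decrease rapidly in $n$, uniformly on $I$.
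Thus $(f\circ c_n)$ is a smooth curve in $\s(E')$, as claimed.

It follows that isomorphic germs $X\cong X'$ have isomorphic germs $\s(X)\cong\s(X')$.
Clearly $\s(X\times Y)=\s(X)\times\s(Y)$.
Shifting sequences gives $\s(X)\cong X\times\s(X)$, and enumerating $\mathbb N^2$ along diagonals gives $\s(\s)\cong\s$.
Therefore
\[
\s\cong\s(\s)\cong\s(X)\times\s(Y)\cong X\times\s(X)\times\s(Y)\cong X\times\s.\qedhere
\]
\end{proof}

\begin{lemma}\label{L:stab}
Let a convenient Lie group $G$ act smoothly, transitively and with local smooth sections on a manifold $Y$ modelled on a complemented subspace $E$ of $\s$.
Let $H$ be the isotropy group of $y\in Y$.
Suppose that $H\cong\R^j$, or that $H\cong H'\times\s$ for some germ $H'$.
Then $H$ is a splitting Lie subgroup, and $G\to Y$ is a smooth principal $H$ bundle.
\end{lemma}

\begin{proof}
A local section $\kappa$ at $y$ gives an isomorphism of germs
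\[
G\cong Y\times H,\qquad g\mapsto\bigl(gy,\kappa(gy)^{-1}g\bigr),
\]
which takes $H$ to $\{y\}\times H$.
If $H\cong H'\times\s$, then Lemma~\ref{L:swindle} applied to $X=E$ yields
\[
H\cong H'\times\s\cong H'\times\s\times E\cong H\times Y\cong G.
\]
So in either case $H$ is isomorphic, as a germ, to a convenient vector space $E'$.
The resulting chart $G\cong E\times E'$ takes $H$ to $\{0\}\times E'$.
Its translates are splitting submanifold charts at all points of $H$.
The local sections now provide local trivializations of $G\to Y$.
\end{proof}

\end{document}
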